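\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}
\allowdisplaybreaks
\title{On $q$-series identities for the quivers of weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the C\'ordova--Shao trace for the quiver of an arbitrary weighted projective line. It is the constant term of an explicit theta quotient. This proves the C\'ordova--Shao conjecture for $SU(2)$ gauge theory coupled to any collection of Argyres--Douglas theories of type $D$, including the six exceptional quivers of affine and elliptic type $E$. In particular we evaluate the $q$-series with double poles of every simply laced affine Dynkin diagram. The modular behavior is governed by the orbifold Euler characteristic, and false theta functions appear when it is negative. The proof rests on a gauging identity that holds for all acyclic quivers.
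\end{abstract}
\maketitle

\section{Introduction}

Many characters of vertex algebras, and many false theta functions, can be written as $q$-hypergeometric sums with double poles. Such a sum is attached to any finite graph $\Gamma$ without loops. If the vertices are $1,\dotsc,N$, it is
\begin{equation}\label{EqGraph}
\F_\Gamma:=\sum_{n_1,\dotsc,n_N\ge0}
\frac{q^{\sum_i n_i+\sum_{\text{edges }ij}n_in_j}}{(q)_{n_1}^2\dotsm(q)_{n_N}^2}.
\end{equation}
Here $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. Several arguments, or an exponent $\pm1$, indicate a product of such symbols. Jennings-Shaffer and Milas evaluated \eqref{EqGraph} for paths.

\begin{theorem}[\cite{JM}]\label{ThmJM}
If $\Gamma$ is the Dynkin diagram $A_k$, then
$$\F_\Gamma=\frac1{(q)_\infty^{k+1}}\sum_{n\ge0}(-1)^{(k+1)n}q^{\frac{(k+3)n^2+(k+1)n}2}(1-q^{2n+1}).$$
\end{theorem}

The sum on the right is a theta function for even $k$ and a false theta function for odd $k$. The even case is an instance of a conjecture of C\'ordova and Shao \cite{CS}. They attach to a quiver $Q$ a trace $\I_Q$ of a product of quantum dilogarithms, and they predict that it is the Schur index of the $\mathcal N=2$ field theory whose BPS quiver is $Q$. For an acyclic quiver, the constant term of this trace is \eqref{EqGraph} times a power of $(q)_\infty$.

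Later work has treated other sums on paths \cite{JM2,KMR} and type $D$ in odd rank \cite{CTW}. On the gauge theory side, proofs have recently appeared for the pure $SU(2)$ theory \cite{Ref} and for $U(N)$ with fundamental matter \cite{Cop}. We know of no proof for a gauge theory whose matter is itself an Argyres--Douglas theory.

The basic family of this kind is indexed by a list $\bp=(p_1,\dotsc,p_s)$ of integers $p_i\ge2$. The quiver $T_\bp$ has vertices $a$, $b$, and $c_{i,j}$ for $1\le j<p_i$. Its arrows are
$$a\rightrightarrows b,\qquad b\to c_{i,1}\to a,\qquad c_{i,j+1}\to c_{i,j}.$$
It represents the mutation class attached to the projective line with weights $\bp$, whose orbifold Euler characteristic is
$$e:=2-\sum_{i=1}^s\Big(1-\frac1{p_i}\Big).$$
The corresponding field theory is $SU(2)$ gauge theory coupled to the Argyres--Douglas theories of types $D_{p_1},\dotsc,D_{p_s}$ \cite{CV,CDG}. Up to mutation, $T_\bp$ is an affine Dynkin quiver when $e>0$ and an elliptic one when $e=0$. For $e<0$ its mutation class is infinite \cite{GK}. The family contains $\widetilde E_6,\widetilde E_7,\widetilde E_8$ and $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$. These are six of the eleven exceptional finite mutation classes, which do not come from triangulated surfaces \cite{FST}.

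This paper has three goals:
\begin{itemize}
\item[(I)] to prove the C\'ordova--Shao conjecture for every $T_\bp$;
\item[(II)] to find the analog of Theorem \ref{ThmJM} for affine Dynkin diagrams;
\item[(III)] to describe the modular and false theta functions that arise.
\end{itemize}
To state the results, we write
$$\int f:=\operatorname{CT}_z\ \tfrac12(1-z^2)(1-z^{-2})f,\qquad \chi_j:=\frac{z^{j+1}-z^{-j-1}}{z-z^{-1}},$$
so that the $\chi_j$, $j\ge0$, are orthonormal. For $p\ge1$ put
$$\lambda_k:=(-1)^kq^{\frac{k(k+1)}2},\qquad \Theta_p:=\sum_{k\ge0}\lambda_k^p\chi_{2k},\qquad \Theta:=\Theta_1.$$
For odd $p$, Jacobi's triple product gives $\Theta_p=(q^p,q^pz^{\pm2};q^p)_\infty$. For even $p$, $\Theta_p$ is a false theta function of two variables. Finally let
\begin{equation}\label{EqIp}
I_p:=\begin{cases}
\dfrac{(q^p,q^pz^{\pm2};q^p)_\infty}{(q,qz^{\pm2})_\infty}&\text{for odd }p,\\[3ex]
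\dfrac{(q^{p/2},q^{p/2},q^{p/2}z^{\pm2};q^{p/2})_\infty}{(q,q,qz^{\pm2})_\infty\,(q^{p/4}y^{\pm1}z^{\pm1};q^{p/2})_\infty}&\text{for even }p.
\end{cases}
\end{equation}
This is the Schur index of the theory of type $D_p$ \cite{BN1,CS}, and $\Theta^2$ is that of the $SU(2)$ vector multiplet. The conjecture for $T_\bp$ is therefore the following statement.

\begin{theorem}\label{ThmMain}
Let $Q$ be mutation equivalent to $T_\bp$. Then $\I_Q$ converges, and
$$\I_Q=\int\Theta^2\,I_{p_1}\dotsm I_{p_s}.$$
Each even $p_i$ has its own variable $y=y_i$, given in \eqref{EqFlavor}.
\end{theorem}

\begin{corollary}\label{CorAffine}
Let $\Gamma$ be $\widetilde D_n$ with $n\ge4$, or $\widetilde E_n$ with $n=6,7,8$. Put $\bp=(2,2,n-2)$ in the first case and $\bp=(2,3,n-3)$ in the second. Then
$$\F_\Gamma=\frac1{(q)_\infty^{n+1}}\int\frac{\Theta_{p_1}\Theta_{p_2}\Theta_{p_3}}{\Theta}.$$
\end{corollary}

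For example, $\widetilde E_8$ gives
$$\sum_{n_1,\dotsc,n_9\ge0}\frac{q^{n_1+\dotsb+n_9+n_1n_2+n_2n_3+\dotsb+n_7n_8+n_3n_9}}{(q)_{n_1}^2\dotsm(q)_{n_9}^2}
=\frac1{(q)_\infty^9}\int\frac{\Theta_2\Theta_3\Theta_5}{\Theta}.$$

In Section 2 we define $\I_Q$ and show that it is unchanged by mutation. In Section 3 we evaluate the contribution of one arm of $T_\bp$, as well as the sums of type $\widetilde A$.

Section 4 contains the main step, Theorem \ref{ThmGauge}. It says that attaching a double arrow to an arbitrary acyclic quiver amounts to integration against $\Theta^2$. Theorem \ref{ThmMain} and Corollary \ref{CorAffine} are deduced in Section 5.

In Section 6 we turn to (III). The integrand in Theorem \ref{ThmMain} transforms in $z$ like a Jacobi form of index $2e$. For $e=0$ we obtain Lambert series. For $e<0$ we obtain partial theta functions, and for three odd weights these combine into false theta functions whose coefficients are Andrews--Gordon products. Section 7 lists what remains open.

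\section{Quantum dilogarithms, traces, and mutation}

Put $v=q^{1/2}$. Convergence is $v$-adic until Section 6. Quivers are finite and have no loops or $2$-cycles. The vertices of $Q$ form a basis of a lattice $\Lambda$. This lattice carries a skew form, where $\langle i,j\rangle$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Let $\Lambda_0$ be its kernel and $\rk Q$ its rank. As in \cite{CS}, we set
$$X^\alpha X^\beta=v^{\langle\alpha,\beta\rangle}X^{\alpha+\beta},\qquad
E(x):=\frac1{(-vx)_\infty}=\sum_{n\ge0}\frac{(-vx)^n}{(q)_n}.$$
Then $E(qx)=(1+vx)E(x)$, and the pentagon identity reads
\begin{equation}\label{EqPent}
E(X^\alpha)E(X^\beta)=E(X^\beta)E(X^{\alpha+\beta})E(X^\alpha)\qquad\text{if }\langle\alpha,\beta\rangle=1.
\end{equation}

To mutate a basis of $\Lambda$ at one of its members $\beta$ is to make the replacement
\begin{equation}\label{EqMut}
\beta\mapsto-\beta,\qquad \alpha\mapsto\alpha+\max(\langle\alpha,\beta\rangle,0)\,\beta\quad(\alpha\ne\beta).
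\end{equation}
A \emph{maximal green sequence} is a sequence of mutations at vectors $\beta_1,\dotsc,\beta_L$ with nonnegative coordinates that carries the basis of vertices to its negative.

Every quiver considered below is mutation equivalent to one with a maximal green sequence. Such a quiver has a quantum Donaldson--Thomas series $S_Q=\sum_\gamma S_\gamma X^\gamma$. Its coefficients lie in $\Q(v)$, and it is supported on the cone spanned by the vertices. We use two standard facts; see \cite[Section 8]{KS} and \cite{Ke,DM}.
\begin{itemize}
\item[(D1)] For any maximal green sequence, $S_Q=E(X^{\beta_1})\dotsm E(X^{\beta_L})$.
\item[(D2)] Let $Q'$ be the mutation of $Q$ at a vertex $\beta$, and identify its vertices with the vectors \eqref{EqMut}. Then $E(X^\beta)^{-1}S_Q=S_{Q'}E(X^{-\beta})^{-1}$, coefficient by coefficient.
\end{itemize}
We say that $\I_Q$ \emph{converges} if $S_\gamma\to0$ as $\gamma\to\infty$. The C\'ordova--Shao trace is then
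$$\I_Q:=(q)_\infty^{\rk Q}\sum_{f\in\Lambda_0}X^f\sum_{\gamma\in\Lambda}S_{\gamma+f}S_\gamma .$$
We also put $\F_Q:=\sum_\gamma S_\gamma^2$.

Suppose $Q$ is acyclic, and list its vertices so that every arrow points forward. This list is a maximal green sequence, and so
\begin{equation}\label{EqAcyclic}
S_\bn=\frac{(-v)^{\sum_in_i}\,v^{\sum_{i\to j}n_in_j}}{\prod_i(q)_{n_i}}.
\end{equation}
Thus $\F_Q$ is the series \eqref{EqGraph} of the underlying graph.

The next lemma is expected from \cite{CS}, and it is an algebraic form of the unitarity of mutation discussed in \cite{GT}. It needs a proof because the series $E(X^{\pm\beta})$ cannot be moved freely under the trace.

\begin{lemma}\label{LemMut}
If $Q'$ is a mutation of $Q$ and $\I_Q$ converges, then $\I_{Q'}$ converges and equals $\I_Q$.
\end{lemma}
\begin{proof}
The series in (D2) is supported in the cones of both $Q$ and $Q'$. Hence it has finitely many terms on each line $\gamma+\Z\beta$. Exchanging the roles of $Q$ and $Q'$ shows the same for $S_QE(X^\beta)^{-1}$.

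Fix a line, put $m=\langle\beta,\gamma\rangle$, and write $t^n$ for $X^{\gamma+n\beta}$. On this line,
$$S_Q=E(v^mt)P(t)=E(v^{-m}t)P_1(t),\qquad S_{Q'}=E(v^mt^{-1})P(t),$$
where $P$ and $P_1$ are Laurent polynomials. If $m<0$, then $E(v^mt)=E(v^{-m}t)/D(t)$ with
$$D(t)=\prod_{l=0}^{|m|-1}(1+v^{m+1+2l}t)=t^{|m|}D(t^{-1}),$$
and so $P=DP_1$. For either sign of $m$, there is therefore a Laurent polynomial $P_0$ with
$$S_Q=E(v^{|m|}t)P_0(t),\qquad S_{Q'}=E(v^{|m|}t^{-1})\,t^{\max(-m,0)}P_0(t).$$
Both dilogarithms lie in $1+v\Z[t^{\pm1}][[v]]$. So along the line the coefficients of $S_Q$ and $S_{Q'}$ tend to zero and have the same least valuation. This proves convergence.

For $f\in\Lambda_0$ the line through $\gamma+f$ has the same $m$. Let $\widetilde P_0$ be its polynomial. The two lines contribute
$$\operatorname{CT}_t\ E(v^{|m|}t)E(v^{|m|}t^{-1})\widetilde P_0(t)P_0(t^{-1})$$
to $\sum_\gamma S_{\gamma+f}S_\gamma$, both for $Q$ and for $Q'$.
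\end{proof}

\section{Identities for a single arm}

Put $w=z+z^{-1}$. The continuous $q$-Hermite polynomials $H_n=H_n(w)$ are defined by
\begin{equation}\label{EqHermite}
E(tz)E(tz^{-1})=\sum_{n\ge0}\frac{(-vt)^n}{(q)_n}H_n .
\end{equation}
They form a basis of $\Z[q][w]$ over $\Z[q]$ and satisfy \cite[Section 13.1]{Is}
\begin{equation}\label{EqHermiteRec}
wH_n=H_{n+1}+(1-q^n)H_{n-1},\qquad \int\Theta H_mH_n=(q)_n\delta_{m,n}.
\end{equation}
For $k,k'\ge0$ let
$$\phi_{k,k'}(x):=\sum_{r=0}^k\frac{(q^{-k},q^{k'+1})_r}{(q)_r^2}(qx)^r .$$
For fixed $\ell\ge0$, the $\phi_{k,k+\ell}$ are the little $q$-Jacobi polynomials with parameters $(1,q^\ell)$. They are orthogonal, with nonzero norms, for the weight $q^n(q)_{n+\ell}/(q)_n$ on the points $x=q^n$ \cite[Section 7.3]{GR}. We write
$$g_{k,\ell}(n):=(q)_{n+\ell}\,\phi_{k,k+\ell}(q^n).$$
The following lemma amounts to Koornwinder's formula \cite{Ko} for the diagonal matrix elements of quantum $SU(2)$. We give a direct proof.

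\begin{lemma}\label{LemExpand}
For $n,\ell\ge0$, we have $\Theta H_nH_{n+\ell}=\sum_{k\ge0}g_{k,\ell}(n)\chi_{2k+\ell}$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{EqCheb}
\chi_jH_n=\sum_{k+k'=j}\phi_{k,k'}(q^n)H_{n+k'-k}.
\end{equation}
Here we adjoin symbols $H_m$ for $m<0$, on which $w$ acts by \eqref{EqHermiteRec}. This is harmless, since $w$ preserves the span of the $H_m$ with $m\ge0$. As $\chi_j=w\chi_{j-1}-\chi_{j-2}$, the claim reduces to
$$\phi_{k,k'}-\phi_{k,k'-1}-\phi_{k-1,k'}+\phi_{k-1,k'-1}=-q^{k'-k+1}x\,\phi_{k-1,k'}$$
for $k+k'\ge1$, where terms with a negative index are zero. For $k=0$ this is clear. For $k\ge1$ it follows from
$$\frac{(q^{-k})_r-(q^{1-k})_r}{(q)_r}=-q^{-k}\frac{(q^{1-k})_{r-1}}{(q)_{r-1}},\qquad
\frac{(q^{k'+1})_r-(q^{k'})_r}{(q)_r}=q^{k'}\frac{(q^{k'+1})_{r-1}}{(q)_{r-1}}.$$
Multiply \eqref{EqCheb} by $\Theta H_{n+\ell}$ and integrate. This gives the coefficient of $\chi_j$ in $\Theta H_nH_{n+\ell}$.
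\end{proof}

Put $\omega_\ell(n):=v^{2n+\ell}/((q)_n(q)_{n+\ell})$. On bounded sequences define
$$(A_\ell g)(m):=\sum_{n\ge0}\omega_\ell(n)v^{m(2n+\ell)}g(n),\qquad
(A_\ell^*h)(n):=\sum_{m\ge0}\omega_0(m)v^{m(2n+\ell)}h(m).$$
Note that $A_0=A_0^*$. Its triangular form, used below, underlies \cite[Lemma 5.3]{JM}.

\begin{lemma}\label{LemEigen}
Let $\mu_{k,\ell}:=q^{k(k+\ell+1)+\ell/2}$. Then
$$A_0g_{k,0}=\frac{\lambda_k}{(q)_\infty}g_{k,0},\qquad
A_\ell^*A_\ell\,g_{k,\ell}=\frac{\mu_{k,\ell}}{(q)_\infty^2}g_{k,\ell},\qquad
(A_\ell g_{k,\ell})(0)=\frac{\mu_{k,\ell}}{(q)_\infty}.$$
\end{lemma}
\begin{proof}
Euler's identity $\sum_nx^n/(q)_n=1/(x)_\infty$ gives
\begin{equation}\label{EqTri}
A_\ell\big[(q)_{n+\ell}q^{kn}\big]=v^{\ell(m+1)}\frac{(q)_{m+k}}{(q)_\infty},\qquad
A_\ell^*\big[v^{\ell m}(q)_mq^{km}\big]=\frac{(q)_{n+\ell+k}}{(q)_\infty}.
\end{equation}
Now $(q)_{n+\ell+k}/(q)_{n+\ell}$ is a polynomial in $q^n$ of degree $k$, with leading coefficient $\lambda_kq^{k\ell}$. So $A_\ell^*A_\ell$ acts triangularly on the sequences $(q)_{n+\ell}P(q^n)$, with $P$ a polynomial, and its diagonal entries are $\mu_{k,\ell}/(q)_\infty^2$. For $\ell=0$ the operator $A_0$ is already triangular, with diagonal entries $\lambda_k/(q)_\infty$. These operators are symmetric for the form $\sum_n\omega_\ell(n)g(n)g'(n)$. Hence the orthogonal sequences $g_{k,\ell}$ are eigenvectors.

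Finally, \eqref{EqTri} and the $q$-Vandermonde sum \cite[(II.6)]{GR} give
$$(A_\ell g_{k,\ell})(0)=\frac{v^\ell}{(q)_\infty}\sum_{r=0}^k\frac{(q^{-k},q^{k+\ell+1})_r}{(q)_r}q^r=\frac{v^\ell q^{k(k+\ell+1)}}{(q)_\infty}.\qedhere$$
\end{proof}

Let $R$ be an acyclic quiver with a set $M$ of marked vertices. With $S_\bn$ as in \eqref{EqAcyclic}, define
\begin{equation}\label{EqMatter}
\I_{R,M}:=(q)_\infty^{\rk R}\sum_{\bn-\bn'\in\Lambda_0}S_\bn S_{\bn'}X^{\bn-\bn'}\prod_{c\in M}H_{n_c}H_{n'_c}.
\end{equation}
By \eqref{EqHermite}, this is the trace of the quiver in which each marked vertex $c$ is replaced by two copies, with variables $zX^c$ and $z^{-1}X^c$. For a path with one marked end, that quiver has type $D$. The odd case of the next proposition also follows from \cite{CTW}.

\begin{proposition}\label{PropArm}
Let $R$ be $c_{p-1}\to\dotsb\to c_1$ with $p\ge2$, and let $M=\{c_1\}$. Then $\I_{R,M}=I_p$, where $y=(-1)^{p/2}X^{c_1+c_3+\dotsb+c_{p-1}}$ if $p$ is even. For every $p$,
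\begin{equation}\label{EqArmZero}
\sum_\bn S_\bn^2H_{n_1}^2=\frac{\Theta_p}{(q)_\infty^{p-1}\Theta}.
\end{equation}
\end{proposition}
\begin{proof}
The left side of \eqref{EqArmZero} is the value at $0$ of $A_0^{p-1}$ applied to the sequence $H_n^2$. Since $\mu_{k,0}=\lambda_k^2$, Lemmas \ref{LemExpand} and \ref{LemEigen} give \eqref{EqArmZero}. If $p$ is odd, then $\Lambda_0=0$ and $\rk R=p-1$, and we are done.

Let $p$ be even. Then $\rk R=p-2$, and $\Lambda_0$ is generated by $c_1+c_3+\dotsb+c_{p-1}$. The coefficient of $y^{\pm\ell}$ in $\I_{R,M}$ is $(q)_\infty^{p-2}$ times the value at $0$ of $A_\ell(A_\ell^*A_\ell)^{p/2-1}$ applied to $H_nH_{n+\ell}$. The same two lemmas give
$$(q)_\infty\Theta\,\I_{R,M}=\sum_{k,k'\ge0}q^{\frac p2\left(kk'+\frac{k+k'}2\right)}y^{k'-k}\chi_{k+k'}.$$
For $p=2$ we know from \eqref{EqHermite} that $\I_{R,M}=1/(vy^{\pm1}z^{\pm1})_\infty$. This evaluates the right side for $p=2$. Replacing $q$ by $q^{p/2}$ evaluates it for all even $p$, and the result is \eqref{EqIp}.
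\end{proof}

We shall twice use a simple principle. Let $x_k\in\Z[[v]]$, and let $\nu_0,\nu_1,\dotsc$ be, up to sign, strictly increasing powers of $q$. Then
\begin{equation}\label{EqUnique}
\sum_{k\ge0}x_k\nu_k^m=0\ \text{ for all large }m\quad\Longrightarrow\quad x_k=0\ \text{ for all }k.
\end{equation}
Indeed, if $x_k$ were the first nonzero term, we could divide by $\nu_k^m$ and let $m\to\infty$.

The next identity covers type $\widetilde A$; compare \cite[Section 9]{JM2}.

\begin{proposition}\label{PropCycle}
If $\Gamma$ is a cycle with $N\ge2$ vertices, then $\F_\Gamma=(q)_\infty^{-N}\sum_{k\ge0}\lambda_k^N$.
\end{proposition}
\begin{proof}
We have $\F_\Gamma=\operatorname{tr}A_0^N$. Define matrices
$$P_{m,k}:=(q)_mq^{mk},\qquad B_{k,n}:=\frac{\lambda_{k-n}\,q^n}{(q)_\infty(q)_{k-n}(q)_n^2},$$
with $B_{k,n}=0$ for $k<n$. Euler's expansion $(q^{m+1})_\infty=\sum_r\lambda_rq^{mr}/(q)_r$ shows that $A_0=PB$. Since $q^k$ divides $B_{k,n}$, we may rearrange to get $\operatorname{tr}A_0^N=\operatorname{tr}(BP)^N$.

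By \eqref{EqTri}, $A_0P=PC$ for a triangular matrix $C$ with diagonal entries $\lambda_k/(q)_\infty$. Thus $P(BP-C)=0$, and \eqref{EqUnique} gives $BP=C$.
\end{proof}

\section{The gauging identity}

Let $R$ be any acyclic quiver and $M$ any set of its vertices. Form $\widehat R$ by adding two vertices $a,b$, a double arrow $a\rightrightarrows b$, and arrows $b\to c\to a$ for each $c\in M$. Put $\delta=a+b$ and enlarge the lattice of $\widehat R$ by $\delta/2$. Set $\tilde c=c+\delta/2$ for $c\in M$, and $\tilde c=c$ for the other vertices of $R$. Then
\begin{equation}\label{EqOrth}
\langle\tilde c,a\rangle=\langle\tilde c,b\rangle=0,\qquad\langle\tilde c,\tilde c'\rangle=\langle c,c'\rangle .
\end{equation}
We identify the lattice of $R$ with the span of the $\tilde c$.

\begin{theorem}\label{ThmGauge}
The trace $\I_{\widehat R}$ converges, and $\I_{\widehat R}=\int\Theta^2\,\I_{R,M}$.
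\end{theorem}

For the proof, put
$$U:=X^{(a+b)/2},\quad V:=X^{(b-a)/2},\quad W:=U^{-1}+V+U,\quad K:=E(X^a)E(X^b).$$
Then $UV=qVU$. The element $W$ is the Wilson line of \cite{CGS}. The product in the next lemma is the Baxter operator of the two-particle $q$-Toda chain; compare \cite{SS}.

\begin{lemma}\label{LemBaxter}
If $t$ commutes with $U$ and $V$, then
$$G(t):=E(tU^{-1})E(tV)E(tU)=\sum_{n\ge0}\frac{(-vt)^n}{(q)_n}H_n(W).$$
\end{lemma}
\begin{proof}
We have $1+vtW+qt^2=(1+vtU)(1+vtU^{-1})+vtV$. Using $VU^{-1}=qU^{-1}V$ and $UV=qVU$, we find
\begin{align*}
(1+vtW+qt^2)E(tU^{-1})&=E(qtU^{-1})(1+vtU+vtV),\\
(1+vtU+vtV)E(tV)&=E(qtV)(1+vtU).
\end{align*}
Hence $G(qt)=(1+vtW+qt^2)G(t)$. Together with $G(0)=1$, this determines $G$. The series \eqref{EqHermite} satisfies the same equation with $w$ in place of $W$.
\end{proof}

\begin{lemma}\label{LemDT}
The quiver $\widehat R$ has a maximal green sequence. If $S_\bn$ are the coefficients of $S_R$, then
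$$S_{\widehat R}=\sum_\bn S_\bn\,X^{\sum_cn_c\tilde c}\prod_{c\in M}H_{n_c}(W)\cdot K.$$
\end{lemma}
\begin{proof}
Run through the vertices of $R$ in an order in which all arrows point forward. If $c\notin M$, mutate at $c$. If $c\in M$, mutate at $c$, then at $c+b$, then at $c+\delta$. We claim that after each such step the basis consists of $a$, $b$, the vertices not yet visited, and one vector for each visited vertex $c$. That vector is $-c$ if $c\notin M$ and $-c-\delta$ if $c\in M$.

Let $c$ be the next vertex, and let $\alpha$ be a basis vector other than $a,b,c$. From the description above,
$$\langle\alpha,c\rangle\le0,\qquad\langle\alpha,b\rangle\in\{0,-1\},\qquad\langle\alpha,\delta\rangle=0.$$
So $\alpha$ does not change during the step. If $c\notin M$, the step only changes the sign of $c$. If $c\in M$, the three mutations act by
$$(a,b,c)\mapsto(a,\,b+c,\,-c)\mapsto(c+\delta,\,-b-c,\,b)\mapsto(-c-\delta,\,a,\,b).$$
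This proves the claim.

We finish by mutating at $a$ and then at $b$. This sends each $-c-\delta$ to $-c-b$ and then to $-c$, so we have a maximal green sequence. The three factors belonging to $c\in M$ multiply to $G(X^{\tilde c})$. The formula now follows from (D1), Lemma \ref{LemBaxter}, and \eqref{EqOrth}.
\end{proof}

For series $\xi=\sum\xi_\gamma X^\gamma$ and $\eta=\sum\eta_\gamma X^\gamma$, write $(\xi,\eta):=\sum_\gamma\xi_\gamma\eta_\gamma$ when this converges.

\begin{lemma}\label{LemBound}
The series $H_n(W)K$ is supported on the vectors $ia+jb-n\delta/2$ with integers $i,j\ge0$. The coefficient at such a vector lies in $v^{i+j}\Z[[v]]$. For all polynomials $f$ and $g$,
\begin{equation}\label{EqSym}
\big(f(W)K,\,g(W)K\big)=\big(f(W)g(W)K,\,K\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{EqPent}, $G(t)K=E(tU^{-1})E(X^a)E(tV)E(X^b)$. Take the terms of degrees $n-r$, $i$, $r$, $j-r$ in the four factors. The coefficient in question is then seen to be
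\begin{equation}\label{EqCoeff}
\sum_{r=0}^{\min(n,j)}\begin{bmatrix}n\\r\end{bmatrix}_q\frac{(-v)^{i+j-r}\,v^{n(i-j)+2i(j-r)+r^2}}{(q)_i(q)_{j-r}}.
\end{equation}
If $i\ge j$, every term lies in $v^{i+j}\Z[[v]]$.

Let $\iota$ be the anti-automorphism that exchanges $a$ and $b$. It fixes $K$ and sends $W$ to $\overline W:=U+V^{-1}+U^{-1}$. For $n=1$, \eqref{EqCoeff} equals
$$\frac{(-1)^{i+j}q^{ij}(q^i+q^j-1)}{(q)_i(q)_j},$$
which is symmetric in $i$ and $j$. So $WK=\iota(WK)=K\overline W$. It follows that $\iota$ fixes $f(W)K=Kf(\overline W)$ for every $f$. Thus \eqref{EqCoeff} is symmetric for all $n$, which gives the bound for $i<j$.

Now let $\xi=f(W)K$ and $\eta=g(W)K$, and let $X^\alpha$ be one of the three terms of $W$. Then
$$(X^\alpha\xi,\eta)=\sum_\gamma v^{\langle\alpha,\gamma\rangle}\xi_\gamma\eta_{\gamma+\alpha}=(\xi,\eta X^{-\alpha}).$$
The sum converges, because $|\langle\alpha,ia+jb\rangle|\le i+j$ while $\xi_\gamma\eta_{\gamma+\alpha}$ has valuation at least $2(i+j)-O(1)$. Therefore $(W\xi,\eta)=(\xi,\eta\overline W)=(\xi,W\eta)$, and \eqref{EqSym} follows.
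\end{proof}

Define $\tau(f):=(f(W)K,K)$. By Lemma \ref{LemBound}, $\tau$ maps $\Z[q][w]$ into $\Z[[v]]$. So it extends continuously to $\Z[w][[v]]$, and we extend it linearly over the central elements $X^f$.

\begin{lemma}\label{LemTau}
The trace $\I_{\widehat R}$ converges, and $\I_{\widehat R}=(q)_\infty^2\,\tau(\I_{R,M})$.
\end{lemma}
\begin{proof}
In Lemma \ref{LemDT} we have $S_\bn\to0$. By Lemma \ref{LemBound}, the coefficients of each $\prod_cH_{n_c}(W)K$ lie in $\Z[[v]]$ and tend to zero. This gives convergence.

By \eqref{EqOrth}, the enlarged lattice is the orthogonal sum of the lattice of $R$ and a nondegenerate plane containing $a$ and $b$. So its kernel is the kernel for $R$, and $\rk\widehat R=\rk R+2$. The formula follows from \eqref{EqSym} and \eqref{EqMatter}.
\end{proof}

The functional $\tau$ does not depend on $R$. We can therefore compute it from quivers whose trace is already known.

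\begin{proposition}\label{PropTau}
For all $f\in\Z[w][[v]]$, we have $(q)_\infty^2\,\tau(f)=\int\Theta^2f$.
\end{proposition}
\begin{proof}
If $f$ is odd in $w$, then $f(W)K$ and $K$ have disjoint supports, and both sides vanish.

Take $(R,M)$ as in Proposition \ref{PropArm}. Mutating $\widehat R$ at $c_1,c_2,\dotsc,c_{p-1}$ in turn gives the acyclic quiver
$$a\to b,\qquad a\to c_{p-1}\to\dotsb\to c_1\to b.$$
Its graph is a cycle with $p+1$ vertices. We compute $\F_{\widehat R}$ once by Lemma \ref{LemTau} and \eqref{EqArmZero}, and once by Lemma \ref{LemMut} and Proposition \ref{PropCycle}. The result is
$$\frac1{(q)_\infty^{p-1}}\sum_{k\ge0}\lambda_k^p\,\tau\Big(\frac{\chi_{2k}}\Theta\Big)=\frac1{(q)_\infty^{p+1}}\sum_{k\ge0}\lambda_k^{p+1}\qquad(p\ge2).$$
By \eqref{EqUnique}, $(q)_\infty^2\tau(\chi_{2k}/\Theta)=\lambda_k=\int\Theta\chi_{2k}$. This is the assertion for $f=\chi_{2k}/\Theta$. Since $\Theta$ is a unit, these elements span a dense subspace of the even series.
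\end{proof}

Theorem \ref{ThmGauge} follows from Lemma \ref{LemTau} and Proposition \ref{PropTau}.

\section{Identities for weighted projective lines}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemMut} we may take $Q=T_\bp$. This is $\widehat R$, where $R$ is the disjoint union of the $s$ arms and $M=\{c_{1,1},\dotsc,c_{s,1}\}$. The series \eqref{EqMatter} is multiplicative under disjoint unions. So Proposition \ref{PropArm} gives $\I_{R,M}=I_{p_1}\dotsm I_{p_s}$, with
\begin{equation}\label{EqFlavor}
y_i=(-1)^{p_i/2}X^{c_{i,1}+c_{i,3}+\dotsb+c_{i,p_i-1}+(a+b)/2}
\end{equation}
for even $p_i$. Now apply Theorem \ref{ThmGauge}.
\end{proof}

Taking the constant term in the $y_i$ and using \eqref{EqArmZero}, we obtain the following.

\begin{corollary}\label{CorF}
If $Q$ is mutation equivalent to $T_\bp$ and has $N$ vertices, then
$$\F_Q=\frac1{(q)_\infty^N}\int\Theta^{2-s}\,\Theta_{p_1}\dotsm\Theta_{p_s}.$$
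\end{corollary}

Every orientation of $\widetilde D_n$ is mutation equivalent to $T_{(2,2,n-2)}$, and every orientation of $\widetilde E_n$ to $T_{(2,3,n-3)}$ \cite{CV,GK}. So Corollary \ref{CorAffine} follows from Corollary \ref{CorF} and \eqref{EqAcyclic}.

\begin{remark}
The integral in Corollary \ref{CorAffine} can be written as an explicit sum. Expand the numerator by the Clebsch--Gordan rule and use
$$\int\frac{\chi_{2j}}\Theta=\frac1{(q)_\infty^3}\sum_{n\ge1}(-1)^{n-1}q^{\frac{n(n-1)}2+nj}(1-q^n)^2,$$
which is a form of Garvan's generating function for the crank \cite{Ga}. For $\widetilde E_6$, both sides of the corollary begin $1+7q+36q^2+149q^3+541q^4+\dotsb$.
\end{remark}

\section{Modular and false theta identities}

We now take $0<|q|<1$ and $|y_i|=1$, and write $\I_\bp$ for the trace of $T_\bp$. Theorem \ref{ThmMain} says that
$$\I_\bp=\oint_{|z|=1}\Phi(z)\frac{dz}{2\pi iz},\qquad \Phi(z):=\tfrac12(1-z^2)(1-z^{-2})\,\Theta^2I_{p_1}\dotsm I_{p_s}.$$
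Let $\vartheta(x;q):=(x,q/x,q)_\infty$, so that
\begin{equation}\label{EqTheta}
\vartheta(q^mx;q)=(-x)^{-m}q^{-\frac{m(m-1)}2}\vartheta(x;q).
\end{equation}
Let $L$ be the least common multiple of the $p_i$. By \eqref{EqIp} and \eqref{EqTheta}, the substitution $z\mapsto q^Lz$ multiplies $\vartheta(z^2;q)I_p$ by $q^{L-2L^2/p}z^{-4L/p}$, whatever the parity of $p$. Since $\Phi=-\frac12z^{-2}\vartheta(z^2;q)^2\prod_iI_{p_i}$, we get
\begin{equation}\label{EqElliptic}
\Phi(q^{Ln}z)=q^{-2eL^2n^2}z^{-4eLn}\,\Phi(z)\qquad(n\in\Z).
\end{equation}
This is the elliptic transformation law of index $2e$. For $e\le0$ it lets us evaluate the integral by residues, as is usual for Jacobi forms of nonpositive index; compare \cite{BRZ}.

\begin{theorem}\label{ThmTri}
Let $z_0$ run over the finitely many poles of $\Phi$ in $|q|^L<|z|<1$.
\begin{enumerate}
\item If $e<0$, then
$$\I_\bp=\sum_{z_0}\Res_{z=z_0}\ \frac{\Phi(z)}z\sum_{n\ge0}q^{2|e|L^2n^2}z^{4|e|Ln}.$$
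\item If $e=0$, then
$$\I_\bp=-\sum_{z_0}\Res_{z=z_0}\ \frac{\Phi(z)\zeta(z)}z,\qquad
\zeta(z):=\sum_{n\ge0}\frac{q^{Ln}z}{1-q^{Ln}z}-\sum_{n\ge1}\frac{q^{Ln}/z}{1-q^{Ln}/z}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
The function $\Phi$ has no poles on $|z|=1$. If $e<0$, then \eqref{EqElliptic} shows that the integral over $|z|=|q|^{Ln}$ tends to zero as $n\to\infty$. So $\I_\bp$ is the sum of all residues in the punctured unit disk. We move them into one annulus by \eqref{EqElliptic}.

If $e=0$, we use $\zeta(q^Lz)=\zeta(z)+1$. The poles of $\zeta$ at $1$ and $q^L$ are cancelled by zeros of $\Phi$. Hence the integral of $\Phi\zeta\,dz/(2\pi iz)$ over the boundary of the annulus is $-\I_\bp$.
\end{proof}

\begin{remark}
For $e>0$, and with the $y_i$ roots of unity, $\I_\bp$ is a Fourier coefficient of a meromorphic Jacobi form of positive index. This is the setting of mixed mock modular forms \cite{DMZ}. It includes all the affine Dynkin quivers.
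\end{remark}

We make these formulas explicit for three odd weights. Put $\mathcal G_{p,a}:=\vartheta(q^a;q^p)/(q)_\infty$. For $0<a<p$ this is an Andrews--Gordon product of modulus $p$.

\begin{corollary}\label{CorOdd}
For the quiver $E_6^{(1,1)}=T_{(3,3,3)}$,
\begin{equation}\label{EqE6}
\I_{(3,3,3)}=q^{-1}\sum_{n\ge1}\Big(\frac n3\Big)\frac{q^n}{1-q^n}.
\end{equation}
For every other triple of odd weights,
\begin{equation}\label{EqFalse}
\I_\bp=\frac12\sum_{a=1}^{(L-1)/2}(-1)^aq^{\frac{a(a-3)}2}\,\mathcal G_{p_1,a}\mathcal G_{p_2,a}\mathcal G_{p_3,a}\sum_{n\in\Z}\sgn(n)\,q^{\frac{|e|}2Ln(Ln+2a)},
\end{equation}
where $\sgn(0):=1$.
\end{corollary}
\begin{proof}
In the variable $x=z^2$ the integrand is
$$\Phi=-\frac{\vartheta(x;q^{p_1})\vartheta(x;q^{p_2})\vartheta(x;q^{p_3})}{2x\,\vartheta(x;q)}.$$
Its poles are simple and lie among the points $x=q^n$. By \eqref{EqTheta}, the residue of $\Phi\,dx/x$ at $q^n$ is
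$$r_n=\tfrac12(-1)^nq^{\frac{n(n-3)}2}\mathcal G_{p_1,n}\mathcal G_{p_2,n}\mathcal G_{p_3,n}.$$

For $\bp=(3,3,3)$ the function $\Phi$ is invariant under $x\mapsto q^3x$. The proof of Theorem \ref{ThmTri}(2), carried out in $x$, gives $\I_\bp=-r_1\zeta(q)-r_2\zeta(q^2)$. Here $r_2=-r_1=1/(2q)$ and $\zeta(q^2)=-\zeta(q)$, which proves \eqref{EqE6}.

In all other cases $e<0$, and so $\I_\bp=\sum_{n\ge1}r_n$. By \eqref{EqTheta} and $\vartheta(1/x;q)=-x^{-1}\vartheta(x;q)$, the function $n\mapsto q^{en^2/2}r_n$ is odd and has period $L$. Grouping the terms with $n\equiv\pm a\pmod L$ gives \eqref{EqFalse}.
\end{proof}

The theory of type $E_6^{(1,1)}$ is one of those whose Schur index is a specialization of the index of $\mathcal N=4$ Yang--Mills theory \cite{BN2,KLS}. Identity \eqref{EqE6} recovers this index from the quiver.

We record the first false case, $\bp=(3,3,5)$. With $\psi_a:=\sum_{n\in\Z}\sgn(n)q^{15n^2+2an}$,
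$$2\,\I_{(3,3,5)}=\frac{q^{-1}\psi_2+q^2\psi_7}{(q,q^4;q^5)_\infty}+\frac{\psi_4-q^{-1}\psi_1}{(q^2,q^3;q^5)_\infty}.$$

\section{Final comments}

We have not proved the C\'ordova--Shao conjecture in general. Our results do not cover the finite types $E_6,E_7,E_8$, the exceptional classes $X_6$ and $X_7$, or gauge groups of higher rank. In higher rank, the first thing needed is an analog of Lemma \ref{LemDT} for the matter theories $D_p(G)$ of \cite{CDG}.

For $e<0$, the false theta functions in Section 6 come from $T_\bp$ and not from a wild tree. We expect that the series \eqref{EqGraph} of a wild tree has no expression in theta, false theta, and mock theta functions, but we cannot prove this.

\end{document}
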